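\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Drawing Trees on Fixed Points with L-shaped Edges:\\
$2n$ Points for Degree 3 and $O(n^{1.41})$ for Degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Drawing Trees on Fixed Points with L-shaped Edges}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
How many points, no two sharing a coordinate, guarantee that a given $n$-node tree can be drawn on them without crossings, using one horizontal and one vertical segment per edge?
The best bounds so far, due to Biedl, Chan, Derka, Jain and Lubiw, are $O(n^{1.22})$ for maximum degree 3 and $O(n^{1.55})$ for maximum degree 4.
We prove that $2n$ points suffice for maximum degree 3, which is optimal up to a factor of 2, and that $O(n^{1.41})$ points suffice for maximum degree 4.

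We also show that a tree of maximum degree 4 needs only $2^{O(s)}n$ points, where $s$ is the height of the largest perfect ternary tree of which it contains a subdivision.
Hence almost all ternary trees can be drawn on every set of $n(\log n)^{O(1)}$ points.
\end{abstract}

\section{Introduction}

Let $P$ be a finite point set in \emph{general orthogonal position}: its points have distinct $x$-coordinates and distinct $y$-coordinates. All point sets in this paper are of this kind.
A \emph{planar L-shaped drawing} of a tree on $P$ maps the nodes to distinct points of $P$, and each edge to a path of one horizontal and one vertical segment, so that edges meet only in common endpoints.
Both the placement of the nodes and the order of the edges around each node may be chosen freely.
Only trees of maximum degree at most 4 have such drawings.

Di Giacomo et al.~\cite{DiGiacomo} proved that every such tree with $n$ nodes can be drawn on every set of $n^2-2n+2$ points.
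Aichholzer et al.~\cite{Aichholzer} lowered this to $O(n^{1.585})$ with a recursive construction.
Biedl et al.~\cite{Biedl} refined the recursion and obtained $O(n^{1.55})$ for maximum degree 4, $O(n^{1.22})$ for maximum degree 3, and $O(n^{1.142})$ for perfect binary trees.
To our knowledge these bounds have not been improved since.

Little is known from below. M\"utze and Scheucher~\cite{Muetze} found trees of maximum degree 4, with between 13 and 20 nodes, for which $n$ points are not always enough.
For maximum degree 3, Kano and Suzuki~\cite{Kano} conjectured that $n$ points always suffice.

\subsection{Our Results}

Table~\ref{table:results} compares our bounds with the earlier ones.
For maximum degree 3 we determine the order of growth: $2n$ points suffice (Theorem~\ref{thm:binary} in Section~\ref{sec:degree-3}).
For maximum degree 4 we lower the exponent to $1.41$ (Theorem~\ref{thm:ternary} in Section~\ref{sec:degree-4}), which is also below the exponent known for perfect ternary trees.

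\begin{table}[ht]
\centering
\caption{Number of points that suffice for every $n$-node tree of the given class. The previous bounds are as stated by Biedl et al.~\cite{Biedl}.}
\label{table:results}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{|l|c|c|}
\hline
 & previous & new\\
\hline\hline
deg 3 perfect & $O(n^{1.142})$ & $2n$\\
deg 3 general & $O(n^{1.22})$ & $2n$\\
deg 4 perfect & $O(n^{1.465})$ & $O(n^{1.41})$\\
deg 4 general & $O(n^{1.55})$ & $O(n^{1.41})$\\
\hline
\end{tabular}
\end{table}

We do not obtain a near-linear bound for all trees of maximum degree 4.
We do obtain one for those that contain no subdivision of a tall perfect ternary tree (Theorem~\ref{thm:register}), and this covers almost all ternary trees.

The earlier recursions give each subtree a rectangle of its own, and the points wasted at different levels multiply.
For the linear bound we instead cut the tree into short paths, draw each path so that all its unfinished edges point downward, and let all unfinished edges share a single sweep (Section~\ref{sec:sweep}). The losses then add up.
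For the exponent $1.41$ we set points aside on both sides of an edge before deciding which way it bends, and hand the unused side to the next subtree.

\subsection{Further Background}

Linear bounds were known for trees that are close to paths.
Caterpillars of maximum degree 3 need only $n$ points~\cite{DiGiacomo}, top-view caterpillars with their prescribed edge order need at most $25n/3$ points~\cite{Rollercoasters}, and trees of pathwidth $k$ need at most $2^kn$ points~\cite{Scheucher}.
For arbitrary trees of maximum degree 3, Scheucher~\cite{Scheucher} showed that a \emph{random} set of $O(n\log n(\log\log n)^2)$ points works with probability at least $1/2$.
See~\cite{Muetze} for an overview.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sweeping with Many Rays}
\label{sec:sweep}

All trees are rooted from now on. A \emph{box} is a closed axis-parallel rectangle $Q$, and $|Q|$ is the number of points of $P$ in its interior. Drawing \emph{in} $Q$ means drawing in its interior.

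We use the $f$-configuration of~\cite{Biedl}. It consists of a box $Q$ and an \emph{entry point} $p$ on the top side of $Q$, not at a corner, such that the downward ray from $p$ misses the points inside $Q$.
The task is to draw a tree $T$ in $Q$, together with an extra L-shaped edge from $p$ to the root that starts downward, all without crossings.
We say that $T$ \emph{fits $m$} if this is possible in every configuration with $|Q|\ge m$. The empty tree fits 0.
We also use rotated and mirrored configurations.
In applications, $p$ is the point where a ray from the parent of the root enters $Q$.
A tree that fits $m$ has a planar L-shaped drawing on every set of at least $m$ points: enclose the points in a box, pick any entry point, and erase the extra edge afterwards.

Suppose that the nodes of $T$ are partitioned into connected \emph{pieces}.
The \emph{head} of a piece $S$ is its node closest to the root. An \emph{exit} of $S$ is an edge from a node of $S$ to a child outside $S$.
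A \emph{left drawing} of $S$ is a planar L-shaped drawing of $S$ together with
\begin{itemize}
\item a leftward ray from the head, and
\item for each exit, a downward ray from its endpoint in $S$,
\end{itemize}
such that the rays, without their origins, are disjoint from each other and from the drawing.
\emph{Right drawings} and \emph{top drawings} are defined in the same way, with a rightward or upward ray from the head.
An integer $t\ge1$ is a \emph{threshold} for $S$ if $S$ has a left drawing in every box with at least $t$ points, for every $P$. By mirror symmetry it then also has a right drawing in every such box.

Aichholzer et al.~\cite{Aichholzer} extend one ray until there are enough points on one of its sides. We do this for many rays at once.

\begin{lemma}
\label{lem:sweep}
If $T$ is partitioned into pieces and each piece $S$ has threshold $t_S$, then $T$ fits $\sum_S(2t_S-1)$.
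\end{lemma}
\begin{proof}
Move a horizontal line $h$ down through $Q$, one point at a time.
Everything drawn so far lies above $h$.
We maintain a set of \emph{active} downward rays, which cross $h$ and meet the drawing only in their origins. Each is reserved for the edge into the head of an undrawn piece, and its threshold is the threshold of that piece.

The active rays divide $h\cap Q$ into intervals. Each interval is the bottom side of a box, its \emph{bin}, which grows downward as $h$ moves. We maintain two invariants.
\begin{enumerate}
\item[(a)] The interior of each bin is disjoint from the drawing, and each of its vertical sides lies on an active ray or on the boundary of $Q$.
\item[(b)] Each bin has fewer points than the threshold of any active ray bounding it.
\end{enumerate}
Initially $h$ contains the top side of $Q$. The only active ray starts at $p$ and is reserved for the piece containing the root, and both bins have height zero.

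When $h$ passes a point, one bin $B$ gains that point. If (b) still holds, we continue.
Otherwise $|B|=t_S$ for some active ray $\rho$ that bounds $B$ and is reserved for a piece $S$. Choose one such ray, and assume by symmetry that it bounds $B$ on the left.
Put a left drawing of $S$ in $B$. Draw the edge into its head down along $\rho$ and then to the right.
Deactivate $\rho$ and activate the rays of the exits of $S$.
Discard both bins that were bounded by $\rho$. The new rays subdivide the union of their two intervals, and each resulting interval gets a new bin of height zero.

All that was added to the drawing lies on $\rho$ or in the interior of $B$. So the drawing remains planar, and the other bins and active rays are not affected.
The new rays are unobstructed by the definition of a left drawing, by (a), and because nothing is drawn below $h$.
Thus the invariants hold again.
By (b), the bin on the other side of $\rho$ had at most $t_S-1$ points, so the two discarded bins had at most $2t_S-1$ points together.

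Suppose that $h$ has passed all points of $Q$ and some ray is still active.
Then every bin is bounded by an active ray, and every active ray bounds two bins. Each point lies in a discarded or a current bin, so
\[
|Q|\le\sum_{S\text{ drawn}}(2t_S-1)+\sum_{S\text{ with an active ray}}2(t_S-1)<\sum_S(2t_S-1).
\]
Hence, if $|Q|\ge\sum_S(2t_S-1)$, no ray remains active and all of $T$ is drawn.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees of Maximum Degree 3}
\label{sec:degree-3}

We root the tree at a leaf, so that every node has at most two children. The pieces will be downward paths.

Call points $q_1,\dots,q_k$, listed from left to right, \emph{unimodal} if for some $j$ their $y$-coordinates increase from $q_1$ to $q_j$ and decrease from $q_j$ to $q_k$.
The next lemma is a standard variant of the Erd\H{o}s--Szekeres theorem~\cite{ES}, proved by Seidenberg's labelling argument~\cite{Seidenberg}; see~\cite{Chung} for more on unimodal subsequences.

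\begin{lemma}
\label{lem:unimodal}
Any $\binom k2+1$ points contain $k$ unimodal points.
\end{lemma}
\begin{proof}
Label a point $q$ by $(i,j)$, where $i$ is the length of a longest increasing sequence ending at $q$, and $j$ is the length of a longest decreasing sequence starting at $q$.
Two points in increasing position differ in $i$, and two points in decreasing position differ in $j$. So the labels are distinct.
Only $\binom k2$ labels have $i+j\le k$. Hence some point has $i+j-1\ge k$, and its two sequences together are unimodal.
\end{proof}

\smallskip\noindent{\bf comb-draw.}
Let the piece be a downward path $v_1,\dots,v_k$ with at most one exit at each node.
Given $\binom k2+1$ points, place $v_1,\dots,v_k$ on unimodal points $q_1,\dots,q_k$, and let $q_j$ be the highest of them.
Draw the edge from $v_i$ to $v_{i+1}$ up and then right if $i<j$, and right and then down if $i\ge j$.
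The result is a simple curve that never moves left. It meets the vertical line through $q_i$ only in $q_i$ and possibly in a segment above $q_i$.
So all downward rays and the leftward ray from $q_1$ are free, and we have a left drawing.

If the path continues with one more node $v_{k+1}$ that has no exit, then one more point is enough. Set aside the rightmost point for $v_{k+1}$, draw $v_1,\dots,v_k$ as before, and draw the last edge to the right and then up or down.

We have thus obtained the following thresholds for $k\ge1$:
\begin{equation}
\label{eq:comb}
\textstyle\binom k2+1\ \text{ without the extra leaf},\qquad \binom k2+2\ \text{ with the extra leaf}.
\end{equation}
These are quadratic in $k$. We can afford this because shortest paths to leaves are rarely long.

\begin{theorem}
\label{thm:binary}
Every tree of maximum degree 3 with $n$ nodes has a planar L-shaped drawing on every set of $2n$ points.
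\end{theorem}
\begin{proof}
Give a dummy leaf to each node with exactly one child. If there are $d$ such nodes, the resulting tree $T'$ has $n'=n+d$ nodes, of which $(n'+1)/2$ are leaves.
The \emph{rank} of a node of $T'$ is its distance to the nearest leaf in its subtree.
Let each non-leaf node select a child of smallest rank, choosing its dummy child if it has one.
The selected edges partition the nodes of $T'$ into downward paths, each with ranks $k,k-1,\dots,0$ for some $k\ge0$.
Deleting the dummy leaves gives a partition of $T$ into pieces, with at most one exit at each node.

Consider the term $2t_S-1$ that such a path contributes in Lemma~\ref{lem:sweep}.
For $k=0$ the path is a single real leaf with threshold 1, and the term is 1.
For $k\ge1$, by~\eqref{eq:comb}, the term is $k(k-1)+3$ if the path ends in a real leaf, and 2 less if it ends in a dummy leaf.

Charge $\delta_j$ to each node of rank $j$, where $\delta_0=1$, $\delta_1=2$, and $\delta_j=2(j-1)$ for $j\ge2$.
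Then $\delta_0+\dots+\delta_k=k(k-1)+3$ for $k\ge1$.
If $N_j$ is the number of nodes of $T'$ of rank at least $j$, it follows that
\[
2d+\sum_S(2t_S-1)=N_0+\sum_{j\ge1}(\delta_j-\delta_{j-1})N_j=N_0+N_1+2\sum_{j\ge3}N_j .
\]

Here $N_0=n'$ and $N_1=(n'-1)/2$.
To bound $N_j$, let $U$ be the tree formed by the nodes that have at least $2^{j-1}$ leaves in their subtree.
The leaves of $U$ have disjoint subtrees in $T'$, so there are at most $(n'+1)/2^j$ of them.
A node of rank at least $j$ has both children in $U$, and $U$ has at most as many nodes with two children as it has leaves. Thus $N_j\le(n'+1)/2^j$, and
\[
\sum_S(2t_S-1)\le n'+\frac{n'-1}2+\frac{n'+1}2-2d=2n.
\]
By Lemma~\ref{lem:sweep}, $T$ fits $2n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees of Maximum Degree 4}
\label{sec:degree-4}

After rooting at a leaf, a tree of maximum degree 4 is \emph{ternary}: every node has at most three children.

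\subsection{All Ternary Trees}

We extend the configuration $(Q,p)$ by a \emph{side box} $Z$. This is a box directly to the left or to the right of $Q$, one of whose vertical sides contains a whole vertical side of $Q$.
The drawing may now use the interior of $Q\cup Z$.
We say that $T$ \emph{fits $(m,z)$} if it can be drawn, with its edge from $p$, in every such configuration with $|Q|\ge m$ and $|Z|\ge z$.
A tree that fits $m$ also fits $(m,0)$.

Let $v$ be the root of $T$, and let $A$, $B$ and $R$ be its three subtrees, some of which may be empty.
We give two drawing methods. Their parameters are non-negative integers.
The first is the method of Aichholzer et al.~\cite{Aichholzer}, called $f_4$-draw-1 in~\cite{Biedl}. We only add the observation that it preserves a side box.

\smallskip\noindent{\bf local-draw.}
Suppose that $A$ fits $m_A$, $B$ fits $m_B$, and $R$ fits $(m,z)$.
Lower a horizontal line $h$ through $Q$ until $m_A+m_B+1$ points above $h$ lie on one side of the ray from $p$, say on the right.
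At most $2m_A+2m_B+1$ points have then been passed.
Cut the box above $h$ and to the right of the ray by a vertical line, into an inner box next to the ray with $m_A+1$ points and an outer box with $m_B$ points.

Place $v$ at the lowest point of the inner box, and draw the edge from $p$ down and then right.
Use the upward ray from $v$ to draw $A$ in the part of the inner box above $v$.
Use the rightward ray to draw $B$ in the outer box.
Use the downward ray to draw $R$ in the part of $Q$ below $h$, for which $Z$ is still a side box. Therefore
\begin{equation}
\label{eq:local}
T\text{ fits }(2m_A+2m_B+m+1,\ z).
\end{equation}
The same holds with the side box omitted for both $R$ and $T$.

This method loses the points on the left of the ray. Biedl et al.~\cite{Biedl} recover some of them in later steps, which does not help on perfect ternary trees. Our second method instead sets points aside in advance, in columns that can serve as side boxes.

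\smallskip\noindent{\bf column-draw.}
Suppose that $A$ fits $m_A$, that $B$ fits $(k,\ell)$, and that $R$ fits both $m_R$ and $(m,z)$. Put
\[
X=2m_A+1+\max\{k+m,\ z+m_R\}.
\]
Consider first a configuration without a side box, with $|Q|\ge X+k+\ell$.
Cut off a bottom slab $W$ of $Q$ with $\ell$ points.
From the rest, cut off a left column by a vertical line strictly to the left of $p$. Choose the line so that the column has $k$ points or, if fewer than $k$ remaining points lie to the left of $p$, all of those.
Cut off a right column in the same way, and let $M$ be the box between the two columns.

We have $|M|\ge X-k\ge2m_A+1$. So we can lower a horizontal line $h$ until $m_A+1$ points of $M$ above $h$ lie on one side of the ray from $p$, say on the right.
Place $v$ at the lowest of these points and draw the edge from $p$ down and then right.
Use the upward ray from $v$ to draw $A$ in the part of $M$ that is above $v$ and to the right of $p$.
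Since $M$ has a point to the right of $p$, the right column has exactly $k$ points.
The rightward ray from $v$ enters this column, and $W$ is a side box for this rotated configuration. So we can draw $B$ in the union of the right column and $W$.

The downward ray from $v$ enters the part $M'$ of $M$ below $h$. If the left column has $k'\le k$ points, then
\[
|M'|\ge X-k'-(2m_A+1)=\max\{k+m,\ z+m_R\}-k'.
\]
If $k'\ge z$, we use $|M'|\ge m$ and draw $R$ in $M'$ with the left column as its side box.
If $k'<z$, then $|M'|\ge m_R$ and we draw $R$ in $M'$ alone.
The regions used for $A$, $B$ and $R$ have disjoint interiors, and the segments that connect them and $p$ to $v$ avoid these interiors. Therefore
\begin{equation}
\label{eq:column}
T\text{ fits }X+k+\ell.
\end{equation}

Now suppose that $B$ fits $k$ without a side box and that $z\le k$. Consider a configuration with $|Q|\ge X$ and $|Z|\ge k$.
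We cut off no slab, let $Z$ play the role of one column, and cut off only the column on the opposite side. Say it has $k'\le k$ points.
Draw $v$ and $A$ as before; the bound on $|M'|$ is unchanged.
If $v$ is on the side of $Z$, draw $B$ in $Z$ and treat $R$ as before.
Otherwise $k'=k$, and we draw $B$ in the column. Then $|M'|\ge m$ and $|Z|\ge z$, so we can draw $R$ in $M'$ with side box $Z$. Therefore
\begin{equation}
\label{eq:side}
T\text{ fits }(X,k),\qquad\text{provided that $B$ fits $k$ and $z\le k$.}
\end{equation}

\begin{theorem}
\label{thm:ternary}
Every tree of maximum degree 4 with $n$ nodes has a planar L-shaped drawing on every set of at least $10\,n^{1.41}$ points.
\end{theorem}
\begin{proof}
Name the subtrees so that their sizes satisfy $n_A\le n_B\le n_R$.
We use~\eqref{eq:local} if $n_B\le0.3\,n_R$, and~\eqref{eq:column} and~\eqref{eq:side} otherwise.
Appendix~\ref{app:ternary} shows by induction that $T$ then fits $10\,n^{1.41}$.
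\end{proof}

\subsection{Trees Without a Tall Perfect Ternary Subdivision}

Define $s(T)=-1$ for the empty tree. Otherwise let $s(T)=\max\{s_1,s_3+1\}$, where $s_1\ge s_2\ge s_3$ are the values of the three subtrees of the root.
This is the \emph{ternary register function}~\cite{BDR}. It equals the height of the largest perfect ternary tree of which $T$ contains a subdivision directed away from the root. In particular, binary trees have $s=0$.

We will apply Lemma~\ref{lem:sweep} to paths in which every node carries a recursively drawn subtree. Each node then needs a whole box of points.
A \emph{chain} is a sequence of boxes, each to the right of the previous one, such that either each is above the previous one or each is below it.
We need a weak form of the positive fraction Erd\H{o}s--Szekeres theorem; Suk and Zeng~\cite{Suk} prove an asymptotically tight form.

\begin{lemma}
\label{lem:chain}
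For every integer $m\ge1$, a box with at least $2^{30}m$ points contains a chain of 32 boxes with at least $m$ points each.
\end{lemma}
\begin{proof}
Let $q=31^2+1<2^{10}$ and keep exactly $q^3m$ points. Cut the box into $q$ rows and $q$ columns with $q^2m$ points each. Call a cell \emph{heavy} if it has at least $m$ points.
The other cells have fewer than $q^2m$ points in total.
So the heavy cells in any $j$ rows have more than $(j-1)q^2m$ points, and meet at least $j$ columns.
By Hall's theorem there are $q$ heavy cells in distinct rows and columns. By the Erd\H{o}s--Szekeres theorem~\cite{ES}, 32 of them form a chain.
\end{proof}

\begin{theorem}
\label{thm:register}
There is a constant $C$ such that every ternary tree $T$ with $n$ nodes has a planar L-shaped drawing on every set of $C^{s(T)+1}n$ points.
\end{theorem}
\begin{proof}
Let $C=2^{33}$. We show by induction on $s=s(T)$ that $T$ fits $C^{s+1}n$. This is trivial for $s=-1$, so let $s\ge0$.

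Starting at the root, set aside at each node $v$ one of its three (possibly empty) subtrees with the smallest value of $s$, call it $A_v$, and continue into the other two.
The nodes visited form a binary tree $T^*$.
We have $s(A_v)\le s-1$. So if $A_v$ has $n_v$ nodes and $w(v)=1+C^sn_v$, then $A_v$ fits $w(v)-1$. Moreover $\sum_{v\in T^*}w(v)\le C^sn$.

\smallskip\noindent{\bf Choosing the pieces.}
Pad $T^*$ with dummy nodes to an infinite complete binary tree. For a dummy node $v$ let $w(v)=t(v)=0$ and $S(v)=\emptyset$.
For $v\in T^*$ define, from the bottom up,
\[
t(v)=2^{30}\min\bigl\{w(v_0)+\dots+w(v_{30})+t(v_{31})\bigr\},
\]
where the minimum is over the $2^{31}$ downward paths $v=v_0,v_1,\dots,v_{31}$.
Fix a minimizing path. Let the piece $S(v)$ consist of the real nodes $v_i$ with $i\le30$, their trees $A_{v_i}$, and $S(v_{31})$.
Each of these nodes $v_i$ has at most one exit.

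\smallskip\noindent{\bf Drawing a piece.}
We claim that $S(v)$ has a left, a right and a top drawing in every box with at least $t(v)$ points. Assume this for $S(v_{31})$.
Lemma~\ref{lem:chain} gives a chain of 32 boxes, each with at least $w(v_0)+\dots+w(v_{30})+t(v_{31})$ points.
By mirror symmetry we may assume that the chain rises from left to right. In what follows, dummy nodes and their edges are omitted.

For a left drawing, number the boxes $Q_0,\dots,Q_{31}$ from left to right.
For $i\le30$, place $v_i$ at the leftmost point of $Q_i$, and use its rightward ray to draw $A_{v_i}$ in the part of $Q_i$ to its right.
Put a left drawing of $S(v_{31})$ in $Q_{31}$, and draw each edge from $v_i$ to $v_{i+1}$ up and then right.

For a top drawing, number the boxes from right to left, and draw $v_i$ and $A_{v_i}$ in $Q_i$ in the same way.
Put a top drawing of $S(v_{31})$ in $Q_{31}$, and draw each edge from $v_i$ to $v_{i+1}$ left and then down.
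For a right drawing do the same, except that $v_0$ is placed at the lowest point of $Q_0$, and $A_{v_0}$ is drawn above it using the upward ray.

In all three cases, the parts of the path edges outside the boxes lie on the upper left side of the chain. So a downward ray meets nothing after leaving its own box. Inside its box it is free by construction, and so is the required ray from $v_0$. This proves the claim, and $t(v)$ is a threshold for $S(v)$.

\smallskip\noindent{\bf Counting the points.}
Let $\Sigma=\sum_{v\in T^*}t(v)$. Bound the minimum in the definition of $t(v)$ by the average over all paths, and sum over $v$.
A node at distance $i$ below $v$ lies on a $2^{-i}$ fraction of these paths, and each node has at most one ancestor at distance $i$. Hence
\[
\Sigma\le2^{30}\Bigl(2\sum_{v\in T^*}w(v)+2^{-31}\Sigma\Bigr),
\]
which gives $\Sigma\le2^{32}C^sn$.
Partition $T$ into pieces by taking $S(v)$ for the root $v$, and then repeatedly $S(u)$ for the lower endpoint $u$ of each exit.
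By Lemma~\ref{lem:sweep}, $T$ fits $2\Sigma\le C^{s+1}n$.
\end{proof}

In particular, $O(n)$ points suffice if $s(T)$ is bounded, and $n^{1+o(1)}$ points suffice if $s(T)=o(\log n)$.
Let $T_n$ be a uniformly random $n$-node ternary tree with distinguished child positions. Equivalently, $T_n$ is a Galton--Watson tree with offspring distribution $\mathrm{Bin}(3,1/3)$, conditioned to have $n$ nodes.
By a result of Brandenberger et al.~\cite[Section~7]{BDR}, the ratio $s(T_n)/\log_2\log_2n$ tends to $1/\log_2(3/2)$ in probability. This gives:

\begin{corollary}
There is a constant $c$ such that, with probability tending to 1, the tree $T_n$ has a planar L-shaped drawing on every set of at least $n(\log n)^c$ points.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

For maximum degree 3, the number of points needed lies between $n$ and $2n$. The conjecture of Kano and Suzuki that it equals $n$ remains open.

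For maximum degree 4, a polynomial gap between $n$ and $O(n^{1.41})$ remains.
A node has only one downward ray, so a piece that has a left drawing must contain at least two children of each of its nodes with three children. In a perfect ternary tree this forces pieces of polynomial size.
By Theorem~\ref{thm:register}, any superlinear lower bound must use trees that contain subdivisions of arbitrarily tall perfect ternary trees.
Do $n^{1+o(1)}$ points suffice for the perfect ternary tree itself?

\appendix
\section{Analysis for Ternary Trees}
\label{app:ternary}

\begin{proof}[of Theorem~\ref{thm:ternary}]
Let
\[
\alpha=1.41,\qquad\kappa=0.819,\qquad\sigma=1.836,\qquad\eta=0.377,\qquad F(n)=10\,n^\alpha .
\]
We prove by induction on $n$ that every ternary tree $T$ with $n$ nodes
\begin{enumerate}
\item[(i)] fits $F(n)$;
\item[(ii)] fits $\bigl(\kappa F(n),\ \eta F(n)\bigr)$;
\item[(iii)] fits $\bigl(\frac{\sigma-\beta}2F(n),\ \beta F(n)\bigr)$ for some $\beta\in[0,\eta]$ that may depend on $T$.
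\end{enumerate}
This is clear for $n\le1$, so let $n\ge2$.

We first deal with rounding. Rounding its parameters up does not change the meaning of ``fits''.
So \eqref{eq:local}, \eqref{eq:column} and \eqref{eq:side} hold for real parameters if the additive term 1 (in \eqref{eq:local} and in $X$) is replaced by 7.
In each of (i)--(iii), the number of points required in $Q$ is $F(n)$ times a coefficient that exceeds $0.7$, and $F(n)-F(n-1)\ge10$.
We may therefore drop the additive term altogether, provided that we obtain (i)--(iii) with $F(n-1)$ in place of $F(n)$.

From now on we count points in units of $F(n-1)$. Put
\[
a=\Bigl(\frac{n_A}{n-1}\Bigr)^\alpha,\qquad b=\Bigl(\frac{n_B}{n-1}\Bigr)^\alpha,\qquad r=\Bigl(\frac{n_R}{n-1}\Bigr)^\alpha .
\]
Note that $b\le2^{-\alpha}<\eta$. By (i), the trees $A$, $B$ and $R$ fit $a$, $b$ and $r$, respectively. By (iii), $B$ also fits a pair $(k,\ell)$ with
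\[
2k+\ell=\sigma b,\qquad k+\ell\le\tfrac{\sigma+\eta}2\,b=1.1065\,b .
\]
We use this pair in~\eqref{eq:column}, and we use $b$ in place of $k$ in~\eqref{eq:side}.
There are three cases. The numerical inequalities they need are verified at the end.

\smallskip\noindent{\bf Case 1: $n_B\le0.3\,n_R$.}
Here $2a+2b+\kappa r\le\kappa$, that is, $2a+2b\le\kappa(1-r)$.
Apply~\eqref{eq:local} to each of the three statements for $R$.
The first shows that $T$ fits $\kappa(1-r)+r\le1$. The second shows that $T$ fits $(\kappa,\eta r)$.
If $R$ satisfies (iii) with $\beta_R$, put $\beta=\beta_Rr$. Then $T$ fits $\bigl(\kappa(1-r)+\frac{\sigma r-\beta}2,\ \beta\bigr)$, which implies (iii) because $\kappa\le\sigma/2$.

\smallskip\noindent{\bf Case 2: $0.3\,n_R\le n_B\le\frac23n_R$.}
Use column-draw with $m_R=r$ and $(m,z)=(r,0)$.
By~\eqref{eq:column}, $T$ fits $2a+\sigma b+r\le1$, which is (i).
By~\eqref{eq:side}, $T$ fits $(X_2,b)$ with $X_2=2a+b+r$.
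Now (ii) follows from $X_2\le\kappa$, and (iii) with $\beta=b$ follows from $2X_2+b\le\sigma$.

\smallskip\noindent{\bf Case 3: $\frac23n_R\le n_B\le n_R$.}
Use column-draw with $m_R=r$ and $(m,z)=(\kappa r,\eta r)$, as (ii) allows.
By~\eqref{eq:column}, $T$ fits
\[
\max\{2a+\sigma b+\kappa r,\ \ 2a+1.1065\,b+1.377\,r\}\le1,
\]
which is (i).
In this case $b\ge(2/3)^\alpha r>0.564\,r$. Hence $z\le b$ and $b+\kappa r\ge\eta r+r$.
So by~\eqref{eq:side}, $T$ fits $(X_3,b)$ with $X_3=2a+b+\kappa r$.
Now (ii) follows from $X_3\le\kappa$, and (iii) with $\beta=b$ follows from $2X_3+b\le\sigma$.

\smallskip
It remains to verify the inequalities. As in~\cite{Scheucher,Biedl}, we use convexity.
Each left-hand side is a non-negative combination of $a$, $b$ and $r$, and hence a convex function of the vector $(n_A,n_B,n_R)/(n-1)$.
The entries of this vector are non-negative, non-decreasing and sum to 1, so in each case it lies in a convex polygon. It suffices to check the corners.
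The table lists the corners of each case by their ratios $n_A:n_B:n_R$, and all its entries are upper bounds.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{|c|l|ccccccc|}
\hline
Case & & 0:0:1 & 0:3:10 & 3:3:10 & 0:2:3 & 2:2:3 & 0:1:1 & 1:1:1\\
\hline\hline
 & $a$ & 0 & 0 & 0.0944 & 0 & 0.1710 & 0 & 0.2125\\
 & $b$ & 0 & 0.1266 & 0.0944 & 0.2748 & 0.1710 & 0.3764 & 0.2125\\
 & $r$ & 1 & 0.6908 & 0.5155 & 0.4867 & 0.3029 & 0.3764 & 0.2125\\
\hline
1 & $2a+2b+\kappa r$ & 0.8190 & 0.8190 & 0.7998 & & & & \\
\hline
2 & $2a+\sigma b+r$ & & 0.9233 & 0.8777 & 0.9913 & 0.9589 & & \\
 & $X_2$ & & 0.8174 & 0.7987 & 0.7615 & 0.8159 & & \\
 & $2X_2+b$ & & 1.7614 & 1.6918 & 1.7978 & 1.8028 & & \\
\hline
3 & $2a+\sigma b+\kappa r$ & & & & 0.9032 & 0.9041 & 0.9994 & 0.9892\\
 & $2a+1.1065b+1.377r$ & & & & 0.9743 & 0.9484 & 0.9348 & 0.9528\\
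 & $X_3$ & & & & 0.6735 & 0.7611 & 0.6847 & 0.8116\\
 & $2X_3+b$ & & & & 1.6217 & 1.6932 & 1.7458 & 1.8356\\
\hline
\end{tabular}
\end{center}

In each of the last eight rows, every entry is at most the required bound $1$, $\kappa$ or $\sigma$. This completes the induction, and (i) is the theorem.
\end{proof}

\end{document}
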